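\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tr}[1]{\mathrm{d}(#1)}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\gen}[1]{\overline{\langle #1\rangle}}

\title{A Short Proof of the Gasch\"utz Lemma for Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, based on linear algebra, of the theorem of Cohen and Gelander on lifting generators in metrisable compact groups.
\end{abstract}

\section{Introduction}

Let $\tr G$ be the least size of a generating set of a group $G$. In 1955 Gasch\"utz showed that, for finite groups, this number is the only obstruction to lifting generators from a quotient.

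\begin{lem}[The Gasch\"utz Lemma \cite{Gas}]
If $f:G\to H$ is an epimorphism of finite groups and $n\geqslant\tr G$, then each generating $n$-tuple of $H$ is the image of a generating $n$-tuple of $G$.
\end{lem}

The lemma extends to profinite groups \cite[Lemma 17.7.2]{FJ}. Cohen and Gelander \cite{CG} extended it to metrisable compact groups, and showed that when the kernel is connected almost every lift generates. The purpose of this note is to give a simpler proof of both assertions.

Throughout, groups are Hausdorff, homomorphisms are continuous and ``subgroup'' means closed subgroup. We use the terminology of \cite{CG}. For a compact group $G$ and an epimorphism $f:G\to H$ with kernel $K$, it reads as follows.

\begin{enumerate}
\item A tuple $\ul g=(g_1,\dots,g_n)$ \emph{generates} $G$ if $\gen{\ul g}=G$, and $\tr G$ is understood in this sense. The tuple is a \emph{lift} of $\ul h\in H^n$ if $f(g_i)=h_i$ for all $i$.
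\item A coset $\ul gN^n=g_1N\times\dots\times g_nN$, where $N\leqslant G$, carries the translate of the Haar probability measure of $N^n$. This applies in particular to the set of lifts of $\ul h$, which is a coset of $K^n$.
\item The map $f$ is \emph{Gasch\"utz} if each generating $n$-tuple of $H$ with $n\geqslant\tr G$ has a lift that generates $G$. It is \emph{super-Gasch\"utz} if almost every lift of each such tuple generates $G$.
\item The group $G$ is \emph{Gasch\"utz} if all epimorphisms from $G$ are. It is \emph{connectedly super-Gasch\"utz} if all those with connected kernel are super-Gasch\"utz.
\end{enumerate}

\begin{thm}[Main Theorem; Cohen--Gelander \cite{CG}]
If $G$ is compact and metrisable, then $G$ is both Gasch\"utz and connectedly super-Gasch\"utz.
\end{thm}

The only earlier proof we know is the one in \cite{CG}. It uses the Chabauty topology and the Montgomery--Zippin theorem on neighbouring subgroups to show that a compact Lie group has countably many conjugacy classes of subgroups. Each class is then handled by constructing a transversal submanifold and applying Sard's theorem, with a separate argument for $n=1$, and two passages to an inverse limit give the general case. The later analogues for connected Lie groups \cite{CV} and for linear algebraic groups \cite{BW} proceed by structure theory and a division into cases.

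We work with fixed vectors in place of subgroups. The key step, Lemma \ref{lem:fixed}, differentiates a matrix at a point of maximal rank, and it makes all the steps just listed unnecessary. Besides Haar measure, we use four standard facts.

\begin{enumerate}
\item[(a)] If $K$ is a compact group with identity component $K^\circ$, then every identity neighbourhood in $K/K^\circ$ contains an open subgroup \cite[7.3, 7.7]{HR}.
\item[(b)] (Peter--Weyl) If $G$ is compact, then $L^2(G)$ is an orthogonal sum of finite-dimensional subspaces invariant under left translation \cite[Chapter 5]{Fol}.
\item[(c)] A closed subgroup of an orthogonal group is a real-analytic Lie subgroup \cite[Chapter II, \S2]{Hel}.
\item[(d)] A nonzero real-analytic function on a connected real-analytic manifold vanishes only on a null set (apply \cite{Mit} in each chart).
\end{enumerate}

The first three also underlie the proof in \cite{CG}. The fourth follows from Fubini's theorem and the one-variable case.

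Several ideas below are borrowed. Treating $K/K^\circ$ and $K^\circ$ separately follows \cite{CG}. Lemma \ref{lem:count} is equivalent to their result on profinite kernels, and we prove it by Gasch\"utz's counting argument, phrased with Haar measure. The comparison of dimensions that ends Lemma \ref{lem:fixed} is an infinitesimal counterpart of their dimension count, and the Claim in that lemma is the usual computation of the tangent space to the matrices of a given rank (see \cite[Lecture 14]{Har}). Detecting subgroups by their fixed vectors is a standard use of (b). Finally, the case $N=G$ of Proposition \ref{prop:generic} is the known generic generation of connected compact groups, which goes back to Auerbach \cite{Aue} and Schreier--Ulam \cite{SU}; see \cite[Section 8]{BGSS} for the version with Haar measure. We do not assume this case.

\section{Main Theorem}

We begin by lifting generators modulo the identity component of the kernel.

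\begin{lem}\label{lem:count}
Let $G$ be compact, let $f:G\to H$ be an epimorphism with kernel $K$, and let $n\geqslant\tr G$. Then every generating tuple $\ul h\in H^n$ has a lift $\ul g$ with $\gen{\ul g}K^\circ=G$.
\end{lem}

\begin{proof}
Replacing $G$ by $G/K^\circ$, we may assume that $K^\circ$ is trivial. Let $\mu$ be the Haar probability measure of $K$. For a generating tuple $\ul u\in H^n$, let $\mu_{\ul u}$ be the probability measure on its set of lifts, viewed as a measure on $G^n$. For every $P\leqslant G$,
\[
\mu_{\ul u}(P^n)=
\begin{cases}
\mu(K\cap P)^n & \text{if } f(P)=H,\\
0 & \text{otherwise,}
\end{cases}
\]
because the lifts lying in $P^n$ form a coset of $(K\cap P)^n$ in the first case, and there are none in the second. This value is independent of $\ul u$.

Let $P_1,\dots,P_m$ be proper open subgroups of $G$, and consider the clopen set
\[
\Omega=G^n\setminus(P_1^n\cup\dots\cup P_m^n).
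\]
By inclusion--exclusion, $\mu_{\ul u}(\Omega)$ is also independent of $\ul u$. It is positive when $\ul u$ is the image of a generating $n$-tuple of $G$, since $\Omega$ is a neighbourhood of that tuple. Hence $\Omega$ contains a lift of $\ul h$. As the set of lifts is compact, there is a lift $\ul g$ of $\ul h$ such that $P=\gen{\ul g}$ lies in no proper open subgroup of $G$.

We have $PK=G$, so if $P\neq G$ there is some $k\in K\setminus P$. By (a), some open subgroup $M$ of $K$ is disjoint from $Pk$. The normal subgroup $M_0=\bigcap_{a\in G}aMa^{-1}$ is still open in $K$, its complement being the image of the compact set $G\times(K\setminus M)$ under conjugation. Thus $PM_0$ is a closed subgroup of finite index in $G$, and so is open. It contains $P$ but not $k$, a contradiction.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{lem:fixed}
Let $V$ be a finite-dimensional Euclidean space, let $N$ be a connected normal subgroup of $G\leqslant\mathrm O(V)$, and let $\ul g\in G^n$. Assume that $n\geqslant2$, or that $n=1$ and $G$ is abelian. Then for almost every $\ul x\in\ul gN^n$, each vector fixed by $x_1,\dots,x_n$ is fixed by $N$.
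\end{lem}

\begin{proof}
The vectors fixed by $x_1,\dots,x_n$ form the kernel of the linear map
\[
T_{\ul x}:V\to V^n,\qquad T_{\ul x}w=(x_1w-w,\dots,x_nw-w).
\]
Let $r$ be the largest rank of $T_{\ul x}$ for $\ul x\in\ul gN^n$. By (c), this coset is a connected analytic manifold, and the minors of $T_{\ul x}$ are analytic functions on it. So by (d), the rank equals $r$ almost everywhere.

Fix $\ul x$ at which the rank is $r$, and let $v\in\ker T_{\ul x}$. Let $\mathfrak n\subseteq\mathrm{End}(V)$ be the Lie algebra of $N$, and put
\[
U=\{Xv\mid X\in\mathfrak n\}.
\]
Since $N$ is generated by $\exp\mathfrak n$, it suffices to show that $U=0$.

\begin{claim*}
$U^n\subseteq T_{\ul x}(V)$.
\end{claim*}

Given $X_1,\dots,X_n\in\mathfrak n$, consider the curve $\ul x(t)=(e^{tX_1}x_1,\dots,e^{tX_n}x_n)$, which stays in $\ul gN^n$ because $N$ is normal. Choose $w_1,\dots,w_r\in V$ whose images under $T_{\ul x}$ form a basis of $T_{\ul x}(V)$. For $t\neq0$, the $r+1$ vectors
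\[
T_{\ul x(t)}w_1,\quad\dots,\quad T_{\ul x(t)}w_r,\quad t^{-1}T_{\ul x(t)}v
\]
are linearly dependent, by the maximality of $r$. Hence so are their limits as $t\to0$. Since $x_iv=v$, these limits are
\[
T_{\ul x}w_1,\quad\dots,\quad T_{\ul x}w_r,\quad(X_1v,\dots,X_nv).
\]
The first $r$ are independent, so the last lies in their span. This proves the claim.

For $X\in\mathfrak n$ we have
\begin{equation}\label{eq:conj}
x_iXv=(x_iXx_i^{-1})v\in U,
\end{equation}
again because $N$ is normal. So each $x_i$ preserves $U$, and therefore also $U^\perp$. Thus $T_{\ul x}$ maps $U$ into $U^n$ and $U^\perp$ into $(U^\perp)^n$, and the claim gives
\[
T_{\ul x}(U)=U^n.
\]
In particular $\dim U\geqslant n\dim U$, which forces $U=0$ if $n\geqslant2$. If $n=1$ and $G$ is abelian, then $x_1$ fixes $U$ pointwise by \eqref{eq:conj}, so $U=T_{\ul x}(U)=0$.
\end{proof}

The regular representation turns this into a statement about generation.

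\begin{prop}\label{prop:generic}
Let $N$ be a connected normal subgroup of a metrisable compact group $G$, and let $\ul g\in G^n$. Assume that $n\geqslant2$, or that $n=1$ and $G$ is abelian. Then $N\subseteq\gen{\ul x}$ for almost every $\ul x\in\ul gN^n$.
\end{prop}

\begin{proof}
Write $L^2(G)=\bigoplus_jV_j$ as in (b). Since $G$ is metrisable, $L^2(G)$ is separable, so there are countably many summands. Regard each $V_j$ as a real Euclidean space, and let $\rho_j:G\to\mathrm O(V_j)$ be the action on it. Lemma \ref{lem:fixed} applies to $\rho_j(N)\leqslant\rho_j(G)$, and $\rho_j$ sends the Haar measure of $N$ to that of $\rho_j(N)$. Hence, for $\ul x\in\ul gN^n$ outside a countable union of null sets, each vector of each $V_j$ that is fixed by $P=\gen{\ul x}$ is fixed by $N$. The same then holds for each vector of $L^2(G)$, since $G$ acts componentwise.

Take a left-invariant metric defining the topology of $G$; one is given by $\max_{a\in G}\delta(ay,az)$, for any compatible metric $\delta$. The continuous function $y\mapsto\mathrm{dist}(y,P)$ is invariant under left translation by $P$. It is therefore invariant under $N$, as an element of $L^2(G)$ and hence, by continuity, pointwise. Its zero set is $P$, so $NP=P$.
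\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $f:G\to H$ be an epimorphism with kernel $K$, and let $\ul h\in H^n$ generate $H$, where $n\geqslant\tr G$. If $n=0$ then $G$ is trivial and there is nothing to prove. If $n=1$ then $G$ has a dense cyclic subgroup, so it is abelian.

Take a lift $\ul g$ as in Lemma \ref{lem:count}. Every $\ul x\in\ul g(K^\circ)^n$ is a lift of $\ul h$. By Proposition \ref{prop:generic}, for almost every such $\ul x$ the subgroup $\gen{\ul x}$ contains $K^\circ$. It then contains $g_1,\dots,g_n$ as well, so it equals $G$. Thus $f$ is Gasch\"utz. If $K$ is connected, then $\ul g(K^\circ)^n$ is the set of all lifts of $\ul h$, so $f$ is super-Gasch\"utz.
\end{proof}

\section{An Example}

The following example, which is not needed for the proof, shows why Lemma \ref{lem:fixed} and Proposition \ref{prop:generic} require an extra assumption when $n=1$.

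\begin{example}
Let $G=\mathrm O(2)$, $N=\mathrm{SO}(2)$ and $V=\mathbb R^2$, and let $g$ be a reflection. Every $x\in gN$ is a reflection, so $\gen x$ never contains $N$. Here $T_x$ has rank $1$ for all $x\in gN$. If $v$ spans the axis of $x$, then $U=v^\perp$, on which $T_x$ is multiplication by $-2$. So $T_x(U)=U$, although $U\neq0$.

Now take two reflections whose axes meet at an angle $\alpha$. For $m\geqslant1$, consider the two-dimensional representation of $G$ in which rotation by $\theta$ acts as rotation by $m\theta$. The rank of $T_{\ul x}$ in this representation is $2$, except on the null set where $m\alpha\in\pi\mathbb Z$. The union of these null sets is the set of pairs with $\alpha\in\pi\mathbb Q$, and these are exactly the pairs of reflections that fail to generate $G$.
\end{example}

\begin{rem}
Metrisability is used only in Proposition \ref{prop:generic}, where it ensures that countably many null sets suffice. It cannot be dropped from the Main Theorem, since the torus $(\mathbb R/\mathbb Z)^{2^{\aleph_0}}$ is a counterexample \cite[Section 3]{CG}.
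\end{rem}

\end{document}
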